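\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fsl}{\mathfrak{sl}}
\title{Linear spaces of matrices of bounded rank five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Linear spaces of complex matrices of bounded rank have so far been classified up to rank four. The classification in rank five is carried out in this paper. Up to equivalence and transposition there are exactly $26$ basic spaces, in the sense of Eisenbud and Harris. In particular, basic spaces of rank five have no moduli.
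\end{abstract}
\maketitle

\section{Introduction}

Linear spaces of matrices none of whose elements has full rank are a classical subject, see \cite{Fl}, with connections to sheaves on projective space and to the geometry of tensors, see \cite{EH}, \cite{HL}, \cite{DPW}. Atkinson and Lloyd \cite{AL} reduced their study to that of {\it primitive} spaces and dealt with rank two. Atkinson \cite{At} settled rank three in 1983. Eisenbud and Harris \cite{EH} singled out the {\it basic} spaces, from which all others can be derived (see Section \ref{kernels} for the definitions), and observed that these have moduli when the rank is large.

Rank four was settled by Huang and Landsberg \cite{HL}, who showed that there are four basic spaces and asked for the least rank in which moduli appear. No classification in higher rank has been available, see \cite{DPW}.

This work treats rank five. Theorem \ref{main} lists the basic spaces. Up to transposition there is one of size $6\times15$, three of size $7\times9$, one of size $7\times8$, twelve of size $6\times8$, one of size $6\times7$ and eight of size $6\times6$. Hence the rank asked for in \cite{HL} is at least six.

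We divide the $5\times5$ minors by their greatest common divisor, and recover the matrix from the linear syzygies of the kernel that remains. This technique is applied in \cite{BBNT} to $4\times3$ matrices whose maximal minors share a factor. The degrees of the two kernels are the Chern classes considered in \cite{EH} and \cite{HL}, and in rank five one of them is at most two. We show that a kernel of degree two is spanned by two rows of linear forms or by one row of quadrics. The first case is handled by the Kronecker normal form. In the second, the quadrics are the multiplication table of a family of commutative algebras of dimension four which are close to being associative. There we rely on the description of quartic algebras by pencils of conics, \cite{Ka}, \cite{CE}, \cite{Bh}, \cite{Wo}. No machine computation is used.

Section \ref{kernels} contains the definitions and the structure of kernels of degree two. Section \ref{tworows} deals with two linear rows, and Section \ref{common} shows that the minors can be assumed coprime. Section \ref{quadrics} deals with a row of quadrics. The results are assembled in Section \ref{final}.

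\section{Matrices of linear forms and their kernels}\label{kernels}

In this section we fix notation and describe kernels of degree at most two. We work over $\C$. A linear space of $m\times n$ matrices is regarded as a matrix $M$ of linear forms in a polynomial ring $S$. Variables on which $M$ does not depend are discarded, and $\PP=\operatorname{Proj}S$. The rank $r$, the row and column spaces and the kernels of $M$ are taken over the fraction field of $S$, while ``independent'' always means linearly independent over $\C$. Matrices are {\it equivalent} if they differ by constant row and column operations and a linear change of variables. A {\it specialization} of $M$ is obtained, up to equivalence, by a linear substitution that preserves the rank.

The matrix $M$ is {\it primitive} if its rows are independent, its columns are independent, and neither its row space nor its column space contains a nonzero constant vector. It is {\it unexpandable} if every vector of linear forms in its row (column) space is a constant combination of its rows (columns). It is {\it unliftable} if it is not a specialization of a matrix depending on more variables. It is {\it basic} if it has these three properties and is not equivalent to a direct sum. This agrees with \cite{EH} and \cite{HL}, since a decomposition of the image sheaf of an unexpandable matrix decomposes the matrix.

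For a matrix $N$ of forms, $M(N)$ denotes a matrix whose columns are a basis of the linear syzygies of $N$, so that $NM(N)=0$. A substitution after which the columns of $N$ are independent is injective on linear syzygies. Indeed, if $\sum t_is_i$ is a syzygy, with constant vectors $s_i$, then each $Ns_i$ vanishes for $t=0$.

Let $g$ be the greatest common divisor of the $r\times r$ minors of $M$. Then $\bigwedge^rM$ is $g$ times the tensor product of the Pl\"ucker vectors of the left and right kernels, each taken with coprime entries. Their degrees $d_l,d_r$ satisfy
\begin{equation}\label{degrees}
d_l+d_r+\deg g=r,
\end{equation}
and they cannot increase under specialization.

\begin{lemma}[see \cite{EH}]\label{degone}
Let $M$ be primitive. Then $d_l\ge1$. If $d_l=1$, then $m=r+1$ and the left kernel is spanned by a row of independent linear forms.
\end{lemma}

\begin{proof}
The left kernel is nonzero and contains no nonzero constant vector, so $d_l\geq1$. If $d_l=1$, the left kernels at the points of $\PP$ form a linear subspace of a Grassmannian. So they contain a fixed subspace as a hyperplane, or they are hyperplanes in a fixed space. In the first case the fixed subspace is zero and $m=r+1$. In the second case, $m-r+1\ge2$ independent rows form a matrix of rank one. They are then multiples of a constant row, which is excluded. Finally, a constant relation among the entries of the kernel vector would lie in the column space.
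\end{proof}

\begin{lemma}\label{converse}
\begin{enumerate}
\item If a specialization $M$ of $M'$ is primitive and unexpandable, so is $M'$.
\item Let $N$ be a $2\times7$ matrix of linear forms or a row of six quadrics. Assume that its columns are independent and that its maximal minors have height at least $3$. Let $M$ have rank $5$, with $NM=0$ and $g=1$. Then the rows of $M$ are a basis of the linear vectors in its row space. If $M=M(N)$, then $M$ is primitive and unexpandable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A polynomial vector in the column space of $M'$ specializes into that of $M$. Hence a constant one is zero. A linear one can be corrected by columns of $M'$ so that it vanishes on the subspace defining $M$. On the span of that subspace and one more point it is a linear form times a constant vector, hence zero. The same holds for rows.

(2) The module $\operatorname{coker}N^T$ has projective dimension one and is locally free in codimension two, so it is reflexive. It embeds in a free module through $M^T$. The quotient is locally free in codimension one because $g=1$, and is therefore torsion free. So every polynomial vector in the row space is a polynomial combination of the rows, and all relations among the rows come from $N$. The conditions on the columns of $M(N)$ are clear.
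\end{proof}

The next lemma is the argument behind Horrocks' splitting criterion, see \cite{OSS}.

\begin{lemma}\label{lift}
Let $G$ be a reflexive sheaf on $\PP$, and let $\Lambda$ be a general linear subspace of dimension at least $2$. If $H^1_*(G_\Lambda)=0$, then $H^0_*(G)\to H^0_*(G_\Lambda)$ is onto.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a hyperplane in a general $\Lambda'$. Its equation acts surjectively on $H^1_*(G_{\Lambda'})$. This module vanishes in low degrees by reflexivity, so it is zero. Thus sections lift to $\Lambda'$, and we proceed by induction.
\end{proof}

\begin{lemma}\label{plane}
Let $G$ be a bundle of rank $k$ on $\PP^2$, generated by its sections outside a finite set, with $c_1=d\in\{1,2\}$ and $H^0(G(-1))=0$. Then either $c_2=\binom{d+1}2$ and there is a resolution $0\to\cO(-1)^d\to\cO^{k+d}\to G\to0$, or $d=2$, $c_2=4$ and $h^0(G)=k+1$.
\end{lemma}

\begin{proof}
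We have $H^2(G(j))=0$ for $j\ge-2$, so Riemann--Roch gives $h^1(G(-1))=c_2-\binom{d+1}2$. If this vanishes, $G$ is $0$-regular and has the stated resolution. A general map $\cO^{k+1}\to G$ has kernel $\cO(-d)$ and a cokernel of finite length $d^2-c_2$. So the only other possibility is $d=2$, $c_2=4$. In that case the map is onto, and $h^0(G)=k+1$.
\end{proof}

\begin{proposition}\label{degtwo}
Let $M$ be primitive of rank $r\ge4$, with $d_l=2$. Then the left kernel is spanned by the rows of a matrix $N$ with independent columns, of one of two kinds:
\begin{itemize}
\item[i)] $m=r+2$, and $N$ is a $2\times m$ matrix of linear forms whose maximal minors have height at least $3$;
\item[ii)] $m=r+1$, and $N$ is a row of quadrics, of height at least $3$ if $M$ is unexpandable.
\end{itemize}
\end{proposition}

\begin{proof}
Pencils are never primitive, by the Kronecker normal form, so $\dim\PP\ge2$. Let $K\subset\cO^m$ be the left kernel, and let $G$ be the double dual of $\cO^m/K$. Then $c_1(G)=2$, the rows generate $G$ in codimension one, and the columns generate $G^*(1)$ generically. Primitivity gives $H^0(G(-1))=H^0(G^*)=0$.

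Let $P$ be a general plane. As $G_P^*(1)$ is generically generated, a nonzero section of $G_P(-1)$ splits off a summand $\cO(1)$. So $G_P=\cO(1)^s\oplus G'$, with $s\le2$ and $H^0(G'(-1))=0$. If $s=2$, then $G'$ is trivial, and Lemma \ref{lift} contradicts $H^0(G(-1))=0$.

If $s=1$, Lemma \ref{plane} gives $G'=T_P(-1)\oplus\cO^{r-3}$. Both $G_P(-1)$ and $G_P^*$ then have sections, so $P\ne\PP$, and $H^1_*(G_P)$ has dimension one. Let $\Lambda\supset P$ be a general $3$-space. If $H^1_*(G_\Lambda)\to H^1_*(G_P)$ is zero, the equation of $P$ acts surjectively on $H^1_*(G_\Lambda)$, which therefore vanishes. Otherwise that equation acts injectively on $H^2_*(G_\Lambda)$, which therefore vanishes. Serre duality then gives $\operatorname{Ext}^1(G_\Lambda,\cO(j))=0$ for all $j$, so $H^1_*(G_\Lambda^*)=0$. In either case Lemma \ref{lift} contradicts primitivity.

Hence $s=0$. Consequently $G(-1)$ has no sections on general subspaces containing $P$, and the rows stay independent in $H^0(G_P)$. By Lemma \ref{plane}, $m\le r+2$. If equality holds, $K_P=\cO(-1)^2$ is a subbundle of $\cO^m$. The two sections of $K_P(1)$ lift by Lemma \ref{lift}, and we get i).

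If $m=r+1$, the left kernel is spanned by a row $N$ of coprime quadrics. They cut out on $P$ a scheme of length $4-c_2(G_P)\le1$. If the length is one, they vanish on a linear space $x=y=0$, so $N=x\alpha+y\beta$ with linear rows $\alpha,\beta$. Then $\alpha M=y\lambda$ for a linear row $\lambda$ in the row space. If $\lambda=\gamma M$ with $\gamma$ constant, the linear vector $\alpha-y\gamma$ lies in the left kernel. It is then zero, and $y$ divides $N$, which is absurd. So $M$ is expandable.

In both cases the columns of $N$ are independent by primitivity.
\end{proof}

\section{Matrices with two linear relations among the rows}\label{tworows}

In this section we settle case i) of Proposition \ref{degtwo} for $r=5$. By the Kronecker normal form, a two-row matrix $N$ of linear forms with independent columns is a concatenation of blocks in disjoint sets of variables. These are {\it scroll}, {\it nilpotent} and {\it Jordan} blocks,
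$$\begin{pmatrix}x_0&\cdots&x_{a-1}\\x_1&\cdots&x_a\end{pmatrix},\qquad
\begin{pmatrix}x_1&\cdots&x_{p-1}&0\\0&x_1&\cdots&x_{p-1}\end{pmatrix},\qquad
\begin{pmatrix}x_0&x_1&\cdots&x_{k-1}\\0&x_0&\cdots&x_{k-2}\end{pmatrix},$$
of widths $a$, $p\ge2$ and $k$. A Jordan block takes this form after a row operation that depends on its eigenvalue $\lambda\in\PP^1$. Let $\nu$ be the number of nilpotent blocks, and $j_\lambda$ the number of Jordan blocks at $\lambda$. The combination of rows attached to $\lambda$ has $m-\nu-j_\lambda$ independent entries.

\begin{lemma}\label{count}
Let $\tau$ be the total width of the Jordan blocks. Let $\pi$ be the sum of $\min(k,k')$ over the pairs of Jordan blocks with the same eigenvalue. The number of linear syzygies of $N$ is
$$n=\sum_{i<j}(p_i+p_j-2)+\sum_i\Big(\tau+\sum_j\max(a_j-p_i+2,0)\Big)+\pi .$$
\end{lemma}

\begin{proof}
View $N$ as a complex $\cO(-1)^m\to S_1\otimes\cO$ on $\PP^1$, in degrees $-1,0$. Its kernel is $\mathcal K=\bigoplus\cO(-p_i)$. Its cokernel $\mathcal H$ is the sum of the $\cO(a_j)$ and of one cyclic torsion sheaf for each Jordan block. The linear syzygies are the hypercohomology, in degree $-1$, of the symmetric square of this complex twisted by $\cO(1)$. The complex is quasi-isomorphic to $\mathcal K[1]\oplus\mathcal H$. The three terms of the formula are $h^1((\bigwedge^2\mathcal K)(1))$, $h^0(\mathcal K\otimes\mathcal H(1))$, and the total length of $\operatorname{Tor}_1$ over the pairs of torsion summands.
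\end{proof}

We record three consequences.
\begin{itemize}
\item[(a)] Write rows supported on a Jordan block as polynomials $y(\epsilon)$ modulo $\epsilon^k$, so that the rows of the block are $x(\epsilon)$ and $\epsilon x(\epsilon)$. The syzygies between two blocks at $\lambda$, seen as functionals on rows, are the coefficients of $xy'-x'y$ modulo $\epsilon^{\min(k,k')}$. Suppose $\nu=0$. Then scroll blocks give zero rows of $M(N)$, and the rest is a direct sum over the eigenvalues. The left kernel of a summand contains all $\epsilon^ix$, so its dimension is at least the largest width. The rows of the summand are dependent unless that width is repeated.
\item[(b)] For any $\lambda$ and any $k<p$, a nilpotent block of width $p$ contains a Jordan block of width $k$ at $\lambda$. By (a), this accounts for all its syzygies with Jordan blocks at $\lambda$ of width at most $k$. So the rows of $M(N)$ are dependent if $\nu=1$, all $a_j<p-1$, and the largest widths at the various eigenvalues add up to less than $p$.
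\item[(c)] If $N=(xI_2|N')$ has a nilpotent block $xI_2$, then $M(N)=\left(\begin{smallmatrix}N'&0\\-xI&M(N')\end{smallmatrix}\right)$. This is primitive only if the rows of $M(N')$ are independent.
\end{itemize}

Consider the following matrices, where $Y$ is a generic $2\times3$ matrix:
\begin{equation}\label{five}
\begin{gathered}
N_1=\begin{pmatrix}x_1&x_2&x_3&x_4&0&0&0\\0&0&0&0&y_1&y_2&y_3\end{pmatrix},\qquad
N_2=\begin{pmatrix}x_1&y_1&x_2&y_2&x_3&y_3&w\\0&x_1&0&x_2&0&x_3&0\end{pmatrix},\\
N_3=\Big(xI_2\Big|yI_2\Big|\begin{matrix}a&b&c\\0&0&d\end{matrix}\Big),\qquad
N_4=\Big(xI_2\Big|yI_2\Big|zI_2\Big|\begin{matrix}a\\b\end{matrix}\Big),\qquad
N_5=(xI_2|yI_2|Y).
\end{gathered}
\end{equation}

\begin{proposition}\label{proptwo}
The matrices $M(N_i)$ are primitive and unexpandable of rank $5$. Their size is $7\times9$ for $i\le4$, and $7\times8$ for $i=5$. None is a specialization of another. Every primitive unexpandable matrix of rank $5$ with $m=7$, $d_l=2$ and $d_r\ge2$ is a specialization of one of them.
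\end{proposition}

\begin{proof}
The sizes follow from Lemma \ref{count}. Each of $N_1,\dots,N_4$ specializes to $(xI_2|yI_2|zI_2|(w,0)^T)$. The nine syzygies of the latter form the direct sum of two Koszul matrices, which has rank $5$ and coprime minors. By (c), $x^5$ and $y^5$ are, up to sign, minors of $M(N_5)$. So Lemma \ref{converse} applies to all five matrices.

It suffices to compare the $N_i$ themselves. The matrices $N_1,N_2$ are inequivalent and have seven variables, $N_3$ has six, and $N_4$ has five. Every nonzero combination of the rows of $N_4$ has four independent entries, whereas $N_1,N_2,N_3$ have a row with only three. In $N_3$, only multiples of the second row have fewer than five independent entries, so $N_3$ does not come from $N_1$. It does not come from $N_2$, because $d$ is an entry of that row and $(d,0)^T$ is not a combination of columns.

Now let $M=M(N)$ be as in the last assertion. The height condition gives $\nu+j_\lambda\le4$, and primitivity gives $n\ge6$. It is enough to obtain $N$ by specializing an $N_i$ with the same number of linear syzygies.

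\noindent Case $\nu=0$. The left kernel has dimension two. By (a), either there are two eigenvalues, with four and three blocks of width one, or there is one eigenvalue, with widths $(2,2,2,1)$. These are $N_1$ and $N_2$.

\noindent Case $\nu=1$. If $p=2$, then by (c) and (a) the other blocks are Jordan blocks. Their widths are $(1,1,1)$ and $(1,1)$ at two eigenvalues, or $(2,2,1)$ at one. So $n=9$, and $N$ is $N_1$ with $x_1=y_1$, or $N_2$ with $y_1=0$. If $p\ge3$, then $n\le4+\pi$, so $\pi\ge2$. There are at most four further columns. So no scroll block has width above one, and the largest Jordan widths add up to at most two. This is excluded by (b).

\noindent Case $\nu=2$. For widths $(2,2)$ we have $n=8+\pi$ and $\pi\le1$. Then $N$ comes from $N_5$ if $\pi=0$, and from $N_3$ if $\pi=1$. For widths $(2,p)$ with $p\ge3$, (c) and (b) force $p=3$ and a scroll block of width two. Then $M(N')$ is a single column, and (c) shows that $d_r=1$. For $(3,4)$ we have $n=5$. For $(3,3)$, the bound $n\ge6$ forces the last column to be a Jordan block, and then $n=6$. In that case $N$ has three columns of the form $(\ell,0)^T$. Their Koszul syzygies satisfy a linear relation, so again $d_r=1$.

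\noindent Case $\nu=3$. Widths $(2,2,2)$ give $n=9$ and come from $N_4$. Widths $(2,2,3)$ give $n=8$ and come from $N_5$.
\end{proof}

\section{Matrices whose minors have a common factor}\label{common}

In this section we exclude the case $d_l=d_r=2$.

\begin{proposition}\label{nogcd}
If $M$ is primitive and unexpandable of rank $5$, with $d_l,d_r\ge2$, then $g=1$.
\end{proposition}

\begin{proof}
Otherwise $d_l=d_r=2$ and $g=h$ is linear. By Propositions \ref{degtwo} and \ref{proptwo}, applied to $M$ and $M^T$, the size is $6\times6$. The kernels are spanned by a row $q$ and a column $u$, each consisting of six independent quadrics of height at least $3$. A bar denotes reduction modulo $h$, so that $\bar M$ has rank $4$.

We use two observations, both valid on either side. First, $\bar M$ has no nonzero kernel vector of degree at most one. Indeed, if $Ms=hs'$ with $s$ linear, then $s'=Ms_0$ with $s_0$ constant, because $M$ is unexpandable. So $s=hs_0$, since $d_r=2$. Second, no three independent combinations of the entries of $u$ are divisible by $h$. Their Koszul syzygies would be constant combinations of rows of $M$, and they satisfy a linear relation.

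\noindent Step 1: $\bar M$ has a $4\times4$ zero block.

After suitable operations we can delete $p$ rows and $p'$ columns of $\bar M$ so that what is left is zero or primitive, bordered by zeros, and has rank $4-p-p'$. By (\ref{degrees}) and Lemma \ref{degone}, a primitive matrix never has rank $1$, is $3\times3$ if it has rank $2$, and has four rows or four columns if it has rank $3$. In the last two cases $\bar M$ or its transpose has a zero row, or two columns supported in a single row. Both contradict the first observation. In rank $4$ the matrix $\bar M$ is itself primitive, with both degrees equal to $2$, and Proposition \ref{degtwo} gives the same contradiction. So what is left is zero, and $p+p'=4$. The first observation now forces $p=p'=2$. Thus
$$M=\begin{pmatrix}A&hX\\ *&D\end{pmatrix},$$
where $A$ is $4\times2$, $D$ is $2\times4$ and $X$ is constant. Neither $\bar A^T$ nor $\bar D$ has linear syzygies, and in particular both have rank two. Hence $q=(q',hv)$ and $u=(hv',u')^T$, where $v=(\alpha,\beta)$ and $v'$ are linear.

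\noindent Step 2: the shape of $\bar D$.

The quadratic syzygy $\bar u'$ of $\bar D$ has independent entries, by the second observation. If the minors of $\bar D$ had height $3$, the Buchsbaum--Rim complex \cite{Ei} would show that every quadratic syzygy has a zero entry in a suitable basis. So the height is at most $2$, which requires $\nu\ge1$ or some $j_\lambda\ge2$. A nilpotent block of width four has height $3$. Lemma \ref{count} then leaves only
$$\bar D=\begin{pmatrix}x&y&0&a\\0&x&y&b\end{pmatrix}.$$
In its cokernel, with generators $e_1,e_2$, the element $xe_2=-ye_1$ has annihilator $\langle x,y,a,b\rangle$. It follows that the quadrics killing the cokernel are exactly those of $\langle x,y\rangle\langle x,y,a,b\rangle$.

\noindent Step 3: $\bar A^T$ has a linear syzygy.

We have $q'X=-vD$. As $q$ has height at least $3$, the matrix $X$ is singular. If $Xe=0$, then $De$ is a multiple of $(-\beta,\alpha)^T$. So $\ker X$ is spanned by a vector $e$ with $De=(-\beta,\alpha)^T$. The entries of $q$ are then $hv$, three entries of $vD$, and one more quadric $Q\notin\langle\alpha,\beta\rangle$.

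The coefficients of $Q$ in the first two columns of $M$ lie in $\langle\alpha,\beta\rangle$. They are independent, for otherwise five columns would not involve $Q$ and would have rank at most four, so that $u$ would have a zero entry. Therefore $Qv=v(DR_1+hR_2)$ with $R_1,R_2$ linear. The syzygies of $v$ are the multiples of $De$, so $\bar QI_2=\bar DR$, where $R\equiv\bar R_1$ modulo $e$. Up to equivalence, the rows of $\bar A$ are $\bar v$ and the three rows of $R$ modulo $e$.

The linear matrix $R$ is determined by $\bar Q$, and depends linearly on it. So $\bar A$ is determined by the pair $(e,\bar Q)$, which ranges over an irreducible variety. Having a linear syzygy is a closed condition, so we may take the pair general. After a change of $a,b$, the vector $e$ is the last basis vector, and $\bar v\bar D=(bx,\,by-ax,\,-ay,\,0)$. Modulo these quadrics, and up to scaling and the $GL_2$ symmetry of $\bar D$, we have $\bar Q=ax+xy$. The four quadrics span the same space as
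$$bx,\quad(a+y)x,\quad ay,\quad(b+x)y.$$
A linear syzygy among them is determined by its coefficient of $\bar Q$, since $\bar D$ has none. The evident syzygies of the first pair and of the second pair have coefficients $\pm b$ and $\pm a$, so they are the columns of $\bar A$. Hence $\bar A$ is a direct sum of two $2\times1$ matrices, and $\bar A^T$ has a linear syzygy. This contradicts Step 1.
\end{proof}

\section{Matrices with a quadratic relation among the rows}\label{quadrics}

In this section $q$ is a row of six quadrics, and $M=M(q)$ has rank $5$. A plane $P$ is {\it admissible} if $q$ restricts to a basis of the conics of $P$, and the $5\times5$ minors of $M_P$ are coprime. If such a plane exists, $M$ is primitive and unexpandable by Lemma \ref{converse}. We denote by $V$ the space of linear forms on $P$, and by $t=(t_i)$ the equations of $P$.

\subsection{General set up}

\begin{lemma}\label{admissible}
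If the entries of $q$ are independent and of height at least $3$, and $g=1$, then a general plane is admissible.
\end{lemma}

\begin{proof}
The minors stay coprime on a general plane $P$. The restricted system $I_P$ has no base points, and its linear syzygies have rank $\dim I_P-1$. Three conics without base points have no linear syzygies. Four generate all cubics, so they have only two. Hence $\dim I_P\ge5$. If equality holds, $I_P$ is apolar to a conic of rank two or three.

In rank two, $I_P=\langle x^2,y^2,xz,yz,z^2\rangle$. The rows of $M_P$ belonging to $x^2$ and $y^2$ are then divisible by $z$, and so are all the minors, which is excluded.

In rank three, $I_P$ contains no subspace $\ell V$ with $\ell\neq0$. Let $q_P=\sum t_i\ell_i$ be the member of the system vanishing on $P$. Move $P$ by setting one $t_i$ equal to $\epsilon z$, with $z\in V$. The derivative $\dot q_P$ restricts on $P$ to $-z\ell_i$. So $\ell_i|_PV\subset I_P$, whence $\ell_i|_P=0$ and $\dot q_P\in\C q_P$. Thus $q_P$ is independent of $P$ up to scale, which is absurd.
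\end{proof}

Fix an admissible plane and lift $V$ to $S_1$. The quadrics can be written as
$$q(a,b)=ab-c_t(a,b)-e_t(a,b),\qquad a,b\in V,$$
where $c_t\colon S^2V\to V$ is linear in $t$, and $e_t\colon S^2V\to\C$ is quadratic in $t$. The rule $a\circ b=c_t(a,b)+e_t(a,b)$ makes $\cA_t=\C\oplus V$ a commutative algebra with unit, not necessarily associative. We choose the lift of $V$ so that every $c_t(a,\cdot)$ has trace zero. Then $c_t$ lies in the $15$-dimensional space $\mathcal C$ of such maps. Put
$$A_t(a,b;\ell)=a\circ(b\circ\ell)-b\circ(a\circ\ell),$$
and let $\theta_t$ be the component of $A_t$ in $V$.

The linear syzygies of $S^2V$ form the $8$-dimensional space $\Sigma=(\bigwedge^2V\otimes V)/\bigwedge^3V$. We have
$$a\,q(b,\ell)-b\,q(a,\ell)+q(a,c_t(b,\ell))-q(b,c_t(a,\ell))=-A_t(a,b;\ell).$$
So the linear syzygies of $q$ correspond to the subspace $\Sigma'\subset\Sigma$ on which all $A_t$ vanish. Let $\Delta\subset\Sigma^*$ be its annihilator, of dimension $\delta=8-n\le2$. The formula also shows that $M$ is the restriction to $V^*\oplus E$ of a matrix $M_\Delta$ of linear forms on $V^*\oplus\mathcal C$. Here $E=\{c_t\}$, and $M_\Delta$ depends only on $\Delta$.

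We identify $\Sigma^*$ with $\fsl(V)$ by $\beta(\ell)=\beta(\cdot,\cdot;\ell)\in\bigwedge^2V^*=V$. Bases of $\Delta$ and $V$ give a $\delta\times3$ matrix $\Phi=(\beta_i(\ell_j))$ of linear forms on $P$. It is the composition of the second syzygies $V\otimes\cO(-1)\to\Sigma\otimes\cO$ of $S^2V$ with the projection to $\Sigma/\Sigma'$. So $M_P$ drops rank exactly where $\Phi$ does, and the maximal minors of $\Phi$ are coprime. Since commutators have trace zero,
$$\theta_t\in\Pi=\Big\{\sum\beta_i\otimes w_i\in\Delta\otimes V:\ \sum\beta_i(w_i)=0\Big\}.$$

We use the following known facts, see \cite{Ka}, \cite{HMS}, \cite{Bh}, \cite{CE} and \cite[Sections 4 and 5]{Wo}. Let $H=S^2V^*$. There is an $SL(V)$-isomorphism $\mathcal C\cong\bigwedge^2H$ under which $c$ belongs to an associative product if and only if $c\wedge c=0$. If $c=h\wedge h'$ and the conics $h,h'$ have no common component, the algebra is that of their intersection, and this holds in families. For the pencil $\langle xy,xz\rangle$ the algebra is $\C\times\C[a,b]/\langle a,b\rangle^2$.

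\begin{lemma}\label{theta}
Under a linear identification, $\theta=(c\wedge c,\,e-e(c))$, where $e(c)$ is quadratic in $c$. In particular, $\theta=0$ implies $A=0$.
\end{lemma}

\begin{proof}
The kernel of the contraction $\fsl(V)\otimes V\to V$ is the sum of irreducible representations of dimensions $15$ and $6$. The term $e(b,\ell)a-e(a,\ell)b$ of $\theta$ identifies the space of forms $e$ with the second. So the first component of $\theta$ is a quadratic function of $c$ alone, and it vanishes on the Grassmannian. It is not zero: if $c(z_1,z_1)=z_2$, $c(z_2,z_2)=z_3$ and the other products vanish, then $\theta(z_2,z_1;z_1)\ne0$ for every $e$. Its coordinates therefore span the fifteen Pl\"ucker quadrics. If $\theta=0$, the associative product with the same $c$ has the same $e$.
\end{proof}

\subsection{Eight linear syzygies}

The maximal linear subspaces of the cone $c\wedge c=0$ are the spaces $h\wedge H$, for a conic $h$, and $\bigwedge^2H'$, for a net of conics $H'$. We denote by $M_h$ and $M_{H'}$ the corresponding restrictions of $M_\Delta$, with $\Delta=0$. The base scheme of a net has one of nine types. It is empty, a point, one of two schemes of length two, one of four non-collinear schemes of length three, or a line.

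\begin{proposition}\label{eight}
If $\delta=0$, then $M$ is a specialization of some $M_h$ or $M_{H'}$. These matrices are unliftable, and have $8$ and $6$ variables respectively. They form twelve equivalence classes, determined by the rank of $h$ and by the type of the base scheme of $H'$.
\end{proposition}

\begin{proof}
By Lemma \ref{theta}, matrices with $\delta=0$ correspond to linear subspaces $E$ of the cone. Such a matrix vanishes at no nonzero point $(z,c)$. Otherwise $q$ would be invariant under translation by that point, so $c(a,b)=a(z)b+b(z)a$, and the trace condition would give $z=0$, $c=0$. The plane $P$ stays admissible in any lift, so $M$ is unliftable exactly when $E$ is maximal.

It remains to classify the schemes $Z=V(q)$. The ring $S/\langle q\rangle$ is free of rank four over $\C[t]$, with fibres $\cA_t$. So $Z$ is nondegenerate and arithmetically Cohen--Macaulay. For $M_h$ it is integral, reducible or nonreduced, according as $h$ has rank $3$, $2$ or $1$.

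For $M_{H'}$ the surface $Z\subset\PP^5$ is finite over the plane of pencils in $H'$. Let $\Gamma$ be the base scheme. If $\Gamma$ is curvilinear of length $k\le3$, each of its points contributes a plane, with multiplicity its length. The $4-k$ moving base points of the pencils sweep out one more component $Z_0$, of degree $4-k$. If $\Gamma$ is a fat point, $Z$ is a quadruple plane. The case where $\Gamma$ is a line is the only one in which $Z$ is not generically Gorenstein. So different types give inequivalent matrices. If $\Gamma$ is a line or has length three, it determines the net.

Assume $k\le2$. The surface $Z_0$ is birational to the plane of the conics, and the $t_i$ pull back to the net. The other coordinates are integral over the $t_i$, so they also pull back to conics through $\Gamma$. The plane attached to a point of $\Gamma$ meets $Z_0$ along the line where a moving base point falls into that point. This line is the image of the last exceptional curve over the point.

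If $\Gamma$ is reduced, so is $Z$. Since $Z$ spans $\PP^5$, the surface $Z_0$ is then the image of the complete system of conics through $\Gamma$, and the $k$ planes leave its span in independent directions. This determines $Z$.

If $\Gamma$ is a double point, $Z_0$ is a quadric cone with a marked line. There are two such nets, $\langle xz,y^2,z^2\rangle$ and $\langle xz,yz,y^2+z^2\rangle$. They differ in whether $P$ meets the span of $Z_0$ in a point of the tangent plane along the marked line. For a given $Z$, both positions are realized by planes disjoint from $Z$, and such planes are admissible. So the two nets give equivalent matrices.
\end{proof}

\subsection{Seven linear syzygies}

Consider the following quadrics in nine variables:
\begin{equation}\label{qseven}
q_7=(wy_1,\ wy_2,\ wy_3,\ a_1y_2-a_2y_1,\ b_1y_2-b_2y_1,\ a_1b_2-a_2b_1+wx).
\end{equation}

\begin{proposition}\label{seven}
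The matrix $M(q_7)$ has an admissible plane, and has $\delta=1$. Every $M$ with $\delta=1$ is a specialization of it.
\end{proposition}

\begin{proof}
Let $\Delta=\C\beta$. The entries of $\Phi$ are coprime, and $\Pi=\beta\otimes\ker\beta$ is nonzero by Lemma \ref{theta}. So $\beta$ has rank two. Up to conjugation and scale there are two such traceless endomorphisms, according to whether the kernel lies in the image.

Call the last three entries of (\ref{qseven}) $Q_1,Q_2,Q_3$. There are seven evident linear syzygies: three among the $wy_i$, two expressing $wQ_1$ and $wQ_2$ through $wy_1,wy_2$, and
$$y_iQ_3-b_iQ_1+a_iQ_2=x(wy_i),\qquad i=1,2.$$
They have rank $5$ wherever one of $wy_1,wy_2,Q_1,Q_2$ is nonzero. They have smaller rank on $y_1=y_2=0$, where two rows vanish. So every plane on which $q_7$ gives a basis of the conics is admissible. Two such planes are
$$x=0,\ y_3=w,\ a=(y_1,0),\ b=(y_2,y_1)\qquad\text{and}\qquad x=0,\ w=y_1,\ a=(y_3,0),\ b=(y_2,y_3).$$
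For either plane, the space $E_0\subset\mathcal C$ attached to $M(q_7)$ has dimension $6$. It cannot lie in the cone $c\wedge c=0$, so $\delta=1$. The corresponding $\beta$ has image $\langle y_1,y_2\rangle$ and kernel $\C w$. Hence the two planes realize both types of $\beta$.

Given $M$, we may thus assume that $E$ and $E_0$ belong to the same $\beta$. Let $\omega\in\bigwedge^4H$ be the first component of a generator of $\Pi$. On $E$ and on $E_0$ we have $c\wedge c\in\C\omega$. So $\omega\ne0$, and $c\wedge c\neq0$ for general $c$ in either space. A skew tensor of rank six is determined up to sign by its square. One of rank four lies in $\bigwedge^2H_4$, where the $4$-dimensional space $H_4$ is determined by its square. Therefore $E_0=\bigwedge^2H_4\supset E$.
\end{proof}

\subsection{Six linear syzygies}

Let $\delta=2$. Then $\Phi$ is the Hilbert--Burch matrix of a scheme $\Gamma\subset P$ of length three. Let $\Pi^0$ be the open set of those $\beta_1\otimes x+\beta_2\otimes y\in\Pi$ for which the four forms $\beta_i(x),\beta_i(y)$ span $V$.

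\begin{lemma}\label{unique}
The scheme $\Gamma$ lies on a smooth conic, $\dim\Pi=3$, and $\theta_t\in\Pi^0$ for general $t$. Moreover, for any pencil $\Delta$ and any $\theta\in\Pi^0$ there is an algebra whose associator vanishes on $\Sigma'$, has component $\theta$ in $V$, and spans an ideal. Its element $c(\theta)\in\mathcal C$ is unique up to sign, and depends continuously on $(\Delta,\theta)$. For general $t$ we have $c_t=\pm c(\theta_t)$.
\end{lemma}

\begin{proof}
Let $t$ be general, and let $J\subset\cA_t$ be the image of $A_t$. Suppose $\dim J=1$. Then $\theta_t=\beta_t\otimes w_t\neq0$ with $\beta_t(w_t)=0$, and the $\beta_t$ span $\Delta$. So all members of $\Delta$ are singular, and $\Phi$ has a zero column or a nilpotent block. As its minors are coprime, it is a nilpotent block of width three. Then $w_t$ is quadratic in $\beta_t$, and $\theta_t$ moves on a twisted cubic. This is impossible, since $\theta_t$ is quadratic in $t$. Hence $\dim J=2$.

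The associator $(a,b,c)=(ab)c-a(bc)$ of any algebra satisfies
$$a(b,c,d)+(a,b,c)d=(ab,c,d)-(a,bc,d)+(a,b,cd).$$
Taking $b=d$ and using commutativity, we get $A_t(a,b;\ell)\circ\ell\in J$. Let $\varphi$ be a functional vanishing on $J$, and put $\beta_\ell=\varphi(A_t\circ\ell)\in\Delta$ for $\ell\in V$. Then $\beta_\ell(\ell)=0$ for all $\ell$, so the linear map $\ell\mapsto\beta_\ell$ cannot have rank one. If it had rank two, polarizing would show that its kernel gives a zero column of $\Phi$. So it is zero, and $J$ is an ideal. In particular $1\notin J$.

Write $\theta_t=\beta_1\otimes x+\beta_2\otimes y$, and identify $J$ with $\langle x,y\rangle\subset V$. Let $L_a$ be multiplication by $a$ on $J$, and let $L^0_a$ be its traceless part. Then
\begin{equation}\label{bracket}
[L^0_a,L^0_b]=\theta_t(a,b;\cdot)|_J .
\end{equation}
The matrix of this map $\bigwedge^2V\to\fsl(J)$ is the submatrix $(\beta_i(x),\beta_i(y))$ of $\Phi$. If $L^0\colon V\to\fsl(J)$ were singular, its entries would be multiples of one linear form, which would divide all minors of $\Phi$. So $L^0$ is invertible and $\theta_t\in\Pi^0$. The determinant of the submatrix is a smooth conic containing $\Gamma$, and $\dim\Pi=3$.

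Conversely, let $\theta\in\Pi^0$. The bracket $\bigwedge^2\fsl_2\to\fsl_2$ is bijective, so (\ref{bracket}) has exactly two solutions $\pm L^0$. Complete $x,y$ to a basis $x,y,z$ of $V$. Lift it to the algebra so that $x,y\in J$ and $L_z=L^0_z$. The traces of $L_x$ and $L_y$ are uniquely determined by $L_xy=L_yx$. The map $L\colon\C\oplus V\to\operatorname{End}J$ is then bijective, so $z\circ z$ is uniquely determined by
$$L_{z\circ z}=L_z^2-\theta(z,\cdot\,;z)|_J.$$
The tensors $(a\wedge b)\otimes j$ and $(z\wedge j)\otimes z$, with $j\in J$, span $\Sigma$. Hence the product so defined has associator $\theta$, with values in $J$. Renormalizing the lift of $V$ gives $\pm c(\theta)$.
\end{proof}

We now construct the matrices in which these algebras occur. Let $F$ be a monic cubic polynomial and $O=\C[s]/\langle F\rangle$. Denote the trace, norm and adjoint of $O$ by $\Tr$, $\Nm$ and $x^\#$. Put $x\times y=(x+y)^\#-x^\#-y^\#$. Define a skew-symmetric bilinear bracket on $O$ by
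$$[1,s]=1,\qquad[1,s^2]=\Tr(s)-s,\qquad[s,s^2]=s^\#.$$
If $F$ has distinct roots $s_i$, then $O=\C^3$, and the third coordinates of $x^\#$, $x\times y$ and $[x,y]$ are
$$x_1x_2,\qquad x_1y_2+x_2y_1,\qquad(x_1y_2-x_2y_1)/(s_2-s_1).$$
The identities and inclusions below are immediate in this split case, and follow for all $F$ by continuity.

Let $S$ be the ring of polynomials in $(\xi,\eta)\in O^2$. Let $R$ be the $8$-dimensional space of cubics spanned by $\Nm\xi$, $\Nm\eta$ and the coordinates of $\xi^\#\eta$ and $\eta^\#\xi$. This is the Freudenthal construction over $O$, see \cite{Kr}. In the split case $R$ consists of the forms that are trilinear in the pairs $(\xi_i,\eta_i)$. Let $W$ be the free $O$-module of quadratic maps $O^2\to O$ with basis $\xi^\#,\ \xi\times\eta,\ \eta^\#,\ [\xi,\eta]$. Both $R$ and $W$ are stable under $GL_2(O)$. For $\kappa\in W$, the coordinates of $\xi\kappa$ and $\eta\kappa$ lie in $R$. If $\lambda\colon O\to\C$ is the coefficient of $s^2$, then
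$$\sigma_\kappa=\lambda(\xi\otimes\eta\kappa-\eta\otimes\xi\kappa)\in S_1\otimes R$$
is a linear syzygy of $R$. The map $\kappa\mapsto\sigma_\kappa$ is injective, because the pairing $\lambda(xy)$ is perfect.

We write a functional $\mu$ on $R$ as $(a,B,C,d)\in\C\oplus O\oplus O\oplus\C$, listing its values on $\Nm\xi$, $\xi^\#\eta$, $\eta^\#\xi$, $\Nm\eta$. The map $W\to O^2$, $\kappa\mapsto(\mu(\xi\kappa),\mu(\eta\kappa))$, has matrix
\begin{equation}\label{contract}
\begin{pmatrix}a&1\times B&C&[1,B]\\B&1\times C&d&-[1,C]\end{pmatrix}.
\end{equation}
Let $W_\mu$ be its kernel. We call $\mu$ {\it regular} if this map is onto.

Let $\mu$ be regular. It cannot vanish on all cubics $\Nm(\alpha\xi+\beta\eta)$, $\alpha,\beta\in O$. Otherwise $a=d=0$ and $B,C$ would be nilpotent, and so would the first three columns of (\ref{contract}). Using $GL_2(O)$ we can therefore arrange $a=1$, and then $B=0$ by subtracting $B\xi$ from $\eta$. Put
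$$\mu=(1,0,C,d),\qquad\mu'=(-d,C^\#,0,\Nm C).$$
We have
\begin{equation}\label{sharp}
C\,(1\times C)=1\times C^\#,\qquad C\,[1,C]=-[1,C^\#].
\end{equation}
If $\rho_1,\rho_2$ are the rows of (\ref{contract}) for $\mu$, those for $\mu'$ are therefore $-d\rho_1+C\rho_2$ and $C^\#\rho_1$. So $W_\mu\subset W_{\mu'}$. If $d=0$, then $1\times C$ and $[1,C]$ generate the unit ideal, and (\ref{sharp}) shows that $C^\#\ne0$. In all cases $\mu,\mu'$ span a pencil $L_\mu$. Let $U_\mu\subset R$ be its annihilator.

The syzygies $\sigma_\kappa$, $\kappa\in W_\mu$, lie in $S_1\otimes U_\mu$. We take a basis of them as the rows of a singular $6\times6$ matrix $M_\mu$. This matrix depends on all six variables. Indeed, if it vanishes at $(\xi_0,\eta_0)$, then $(\xi_0\eta-\eta_0\xi)W_\mu=0$, and the direct summand $W_\mu$ contains a nonzerodivisor of $O\otimes S$.

For example, take $O=\C^3$ and $\mu=(1,0,0,1)$, which spans the dense orbit in $R^*$. Then $M_\mu$ is the matrix of linear syzygies of the six monomials $\xi_i\eta_j$, $i\ne j$, which are the coordinates of $W_\mu$. These monomials are the edges of a hexagon, and the six syzygies come from its vertices.

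For $\mu=(1,0,s,d)$ we write $M_{F,d}$ for $M_\mu$. In this case $W_\mu$ is generated by
\begin{equation}\label{qsix}
[\xi,s\eta],\qquad\eta^\#-s\,\xi^\#+d\,[\xi,\eta].
\end{equation}
We single out eight pairs $(F,d)$:
\begin{equation}\label{pairs}
\begin{array}{lll}
(s^3-s,\,1),&(s^3-s^2,\,1),&(s^3,\,1),\\
(s^3-s,\,0),&(s(s-1)^2,\,0),&((s+1)^3,\,2),\\
&(s^3-s^2,\,0),&(s^3,\,0).
\end{array}
\end{equation}

\begin{lemma}\label{normal}
For regular $\mu$, the system $U_\mu$ is equivalent, by a linear change of variables, to the system attached to exactly one of the pairs (\ref{pairs}).
\end{lemma}

\begin{proof}
Multiplying $\eta$ by a unit $\gamma$ multiplies $C$ by $\gamma^\#$, and every unit has this form. Let $L'=\langle(1,0,0,0),(0,0,0,1)\rangle$ and $L''=\langle(1,0,0,0),(0,1,0,0)\rangle$.

If $C$ is a unit, we may take $C=1$. Then $L_\mu$ is the chord of the twisted cubic $(1,\alpha,\alpha^2,\alpha^3)$ given by $\alpha^2-d\alpha-1=0$. It is equivalent to $L'$ if the roots are distinct, and to $L''$ otherwise. If $\Nm C=0$ and $d\ne0$, then $L_\mu$ is spanned by the evaluations at $(C,d)$ and $(-d,C^\#)$. These form a basis of $O^2$, so $L_\mu$ is equivalent to $L'$.

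If $\Nm C=d=0$, then $C^\#\ne0$ means that $C$ generates a maximal ideal. We may take $C=s$, with $F(0)=0$. If this root is simple, write $O=\C\times O'$ and rescale $C$ to $(0,1)$. Exchanging the first coordinates of $\xi$ and $\eta$ then turns $L_\mu$ into $L''$. If the root is multiple, we get the last row of (\ref{pairs}). The first two rows of (\ref{pairs}) give $L'$ and $L''$ for the three algebras $O$.

To separate the eight cases, consider the zero set of $U_\mu$ in $\PP^5$. The non-unimodular pairs $(\xi,\eta)$ contribute one $3$-space for each distinct root of $F$. The rest consists of one plane for each unimodular pair, up to units, whose evaluation lies in $L_\mu$. Such an evaluation determines the pair up to units. It satisfies $aC=B^\#$ and $BC=ad$, and it does not vanish on all $\Nm(\alpha\xi+\beta\eta)$. This gives two planes for $L'$, one for $L''$, and none for the last row.
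\end{proof}

Let $F=s^3-f_1s^2+f_2s-f_3$, and let $\Gamma=\{(1,s,s^2):F(s)=0\}$ in a plane with coordinates $z_0,z_1,z_2$. Every length three subscheme of a smooth conic has this form. Suppose that $\Phi$ is a Hilbert--Burch matrix of $\Gamma$, with signed minors $Q_j$. The map $\mathfrak{gl}(V)\to(I_\Gamma)_3$, $\beta\mapsto\sum\beta(\ell_j)Q_j$, is onto, with kernel $\Delta$. So the trace descends to a functional $\mu$ on $(I_\Gamma)_3$ such that
\begin{equation}\label{perfect}
\text{the pairing }\ V\times(I_\Gamma)_2\to\C,\quad(\ell,Q)\mapsto\mu(\ell Q),\quad\text{is perfect.}
\end{equation}
The entries of the right kernel vector of $M_\Delta|_P$ span the image of $\fsl(V)$, which is $\ker\mu$. Conversely, every $\mu$ satisfying (\ref{perfect}) identifies $V\otimes(I_\Gamma)_2$ with $\mathfrak{gl}(V)$, and so defines such a pencil $\Delta$. The pairs $(F,\mu)$ form an irreducible variety.

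\begin{lemma}\label{exist}
For each such pair, $\mu$ induces a regular functional on $R$, and $M_\mu$ restricts to $M_\Delta|_P$ on the plane $\xi=z_1-sz_0$, $\eta=z_2-sz_1$.
\end{lemma}

\begin{proof}
Write $\xi=\sum x_is^i$ and $\eta=\sum y_is^i$. The plane is defined by $h_1=x_2$, $h_2=y_2$, $h_3=x_0+y_1$, and $R$ restricts into $(I_\Gamma)_3$. For any three linear forms $\ell_i$, the determinant of $(\ell_i(s^j\xi,s^j\eta))_{i,\,0\le j\le2}$ lies in $R$. Let $\rho$ be this determinant for $h_1,h_2,h_3$. On $P$ its first column vanishes, and the other two are equivalent to
$$\begin{pmatrix}z_0&z_1&z_2\\z_1&z_2&f_1z_2-f_2z_1+f_3z_0\end{pmatrix}^T.$$
So $\rho$ vanishes on $P$, and its normal derivatives $Q_i'=\partial\rho/\partial h_i|_P$ are a basis of $(I_\Gamma)_2$. Replacing $h_i$ by a form $\ell$ gives an element of $R$ restricting to $\ell Q_i'$. Hence $R\to(I_\Gamma)_3$ is onto, with kernel $\C\rho$, and $\mu$ pulls back to $R$.

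Let $\kappa\in W_\mu$, and suppose that $\sigma_\kappa$ restricts to zero in $V\otimes(I_\Gamma)_3$. Then $\sigma_\kappa=\ell\otimes\rho-\sum h_i\otimes r_i$, with $\mu(r_i)=0$ and $\ell$ in a fixed complement of the span of the $h_i$. From $\ell\rho=\sum h_ir_i$ we get $r_i|_P=\ell Q_i'$. So $\ell=0$ by (\ref{perfect}). Then all $r_i$ lie in $\C\rho$, and the syzygy $\sigma_\kappa$ is zero.

Thus $W_\mu$ injects into the linear syzygies of $\ker\mu\subset(I_\Gamma)_3$. By Lemma \ref{converse}, these are spanned by the six rows of $M_\Delta|_P$. As $\dim W_\mu\ge6$, equality holds and $\mu$ is regular. The columns of $M_\Delta|_P$ are independent, so $U_\mu$ maps onto $\ker\mu$, and the claim follows.
\end{proof}

\begin{proposition}\label{six}
For the pairs (\ref{pairs}), $M_{F,d}$ is the matrix of linear syzygies of the six coordinates of (\ref{qsix}). It has an admissible plane, and has $\delta=2$. These eight matrices are inequivalent, and every $M$ with $\delta=2$ is a specialization of one of them.
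\end{proposition}

\begin{proof}
Let $(F,\mu)$ satisfy (\ref{perfect}). By Lemma \ref{exist} and (\ref{degrees}), $M_\mu$ has rank $5$, with $d_l=2$ and $d_r=3$. Its left kernel vector restricts to a basis of the conics of $P$. So $M_\mu$ is the restriction of $M_\Delta$ to $V^*\oplus E_\mu$, where $E_\mu\subset\mathcal C$ has dimension three and varies algebraically with $(F,\mu)$. We claim that
\begin{equation}\label{claim}
c(\theta)\in E_\mu\quad\text{for all }\theta\in\Pi^0 .
\end{equation}
The triples $(F,\mu,\theta)$ form an irreducible variety and the condition is closed, so we may take the triple general. Then $O=\C^3$ and $\mu$ is a general member of a hyperplane in $R^*=(\C^2)^{\otimes3}$. The complement of the dense orbit is an irreducible quartic, so $\mu$ is equivalent to $(1,0,0,1)$. Thus $M_\mu$ is the hexagon matrix, which has $\delta=2$. By Lemma \ref{unique}, a general element of $E_\mu$ has the form $\pm c(\theta)$. Since $\dim E_\mu=\dim\Pi$, a general $\theta$ occurs. This proves (\ref{claim}).

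The set $\Pi^0$ is never empty, because the smooth conic through $\Gamma$ is a minor of $\Phi$ in a suitable basis. So (\ref{claim}) shows that every $M_\mu$ of Lemma \ref{exist} has $\delta=2$. It also shows, with Lemma \ref{unique}, that any $M$ with $\delta=2$ has $E\subset E_\mu$ for some $(F,\mu)$. Hence $M$ is a specialization of $M_\mu$.

Take $F=s^3$, so that $(I_\Gamma)_2=\langle z_1z_2,\,z_2^2,\,z_1^2-z_0z_2\rangle$. Let $\mu$ be $1$ on $z_2^3$ and $z_0z_1z_2$, and $0$ on the other monomials. Then (\ref{perfect}) holds, and $\mu(\Nm(\alpha\xi+\beta\eta))=\Nm\beta$. After exchanging $\xi,\eta$ and normalizing, $C$ is nilpotent and $d=0$. Hence $M_{s^3,0}$ has an admissible plane and has $\delta=2$. These properties are open in the family $M_{F,d}$. Rescaling $\eta$ by $\epsilon$ multiplies the roots of $F$ by $\epsilon^2$ and $d$ by $\epsilon^3$, so they hold for all $(F,d)$.

The entries of the left kernel vector of $M_{F,d}$ span the coordinates of $W_\mu$ for general $(F,d)$, by the hexagon example. By continuity they do so always. Finally, by Lemma \ref{converse}, each matrix considered here determines $U_\mu$ and is determined by it. Lemma \ref{normal} concludes the proof.
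\end{proof}

\section{Classification of the spaces of bounded rank five}\label{final}

We can now collect the results of the previous sections.

\begin{theorem}\label{main}
Up to transposition, every primitive unexpandable matrix of linear forms of rank $5$ is a specialization of one of the following:
\begin{itemize}
\item[i)] the $6\times15$ Koszul matrix $M(x_1,\dots,x_6)$;
\item[ii)] the $7\times9$ matrices $M(N_1),\dots,M(N_4)$ of (\ref{five}), in $7,7,6,5$ variables;
\item[iii)] the $7\times8$ matrix $M(N_5)$, in $8$ variables;
\item[iv)] the three $6\times8$ matrices $M_h$, in $8$ variables, and the nine $6\times8$ matrices $M_{H'}$, in $6$ variables, of Proposition \ref{eight};
\item[v)] the $6\times7$ matrix of linear syzygies of (\ref{qseven}), in $9$ variables;
\item[vi)] the eight $6\times6$ matrices of linear syzygies of (\ref{qsix}), for the pairs (\ref{pairs}), in $6$ variables.
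\end{itemize}
These $27$ matrices are primitive, unexpandable, unliftable and pairwise inequivalent, also up to transposition. Only $M(N_1)$ is a direct sum. Hence, up to equivalence and transposition, there are exactly $26$ basic spaces of bounded rank five.
\end{theorem}

\begin{proof}
By (\ref{degrees}) we may transpose so that $d_l\le d_r$ and $d_l\le2$. If $d_l=1$, Lemma \ref{degone} gives i). If $d_l=2$, Proposition \ref{degtwo} gives $m=7$ or $m=6$. For $m=7$, Proposition \ref{proptwo} gives ii) and iii). For $m=6$, Proposition \ref{nogcd} and Lemma \ref{admissible} provide an admissible plane. Propositions \ref{eight}, \ref{seven} and \ref{six} then give iv), v) and vi).

The matrix i) is primitive and unexpandable by exactness of the Koszul complex, and the others by the propositions just quoted. Those propositions also show that matrices of equal size in the list are inequivalent. All have $g=1$ and $d_l<d_r$, so none is equivalent to the transpose of one in the list.

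A lift of a matrix in the list has the same degrees $d_l,d_r$. It is primitive and unexpandable by Lemma \ref{converse}, so it is a specialization of a listed matrix of the same size. In i), iii), v) and vi), the number of variables shows that there is no proper lift. For ii) and iv) this follows from Propositions \ref{proptwo} and \ref{eight}.

Finally, the summands of a primitive unexpandable direct sum of rank $5$ have ranks $2$ and $3$. By Lemma \ref{degone} they are Koszul matrices or their transposes. So, up to transposition, the sum is a specialization of $M(N_1)$.
\end{proof}

\begin{remark}
Adding an independent linear row from the row space, or an independent linear column from the column space, preserves primitivity. The size of a primitive matrix is bounded in terms of its rank \cite{AL}. Hence every primitive space of rank five is, up to equivalence and transposition, a submatrix of a specialization of one of the $27$ matrices.
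\end{remark}

\begin{remark}
Together with \cite{At}, \cite{EH} and \cite{HL}, Theorem \ref{main} shows that there are finitely many basic spaces of rank at most five. Whether moduli appear in rank six is not decided here.
\end{remark}

\end{document}
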